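\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,microtype}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),leftmargin=2.3em}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Nb}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Fano}{\Gamma_7}
\newcommand{\MK}{\Gamma_8}

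\title{The Rarity of Polynomial Counts for\\ Incidence Algebras and Graph Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that counts of matrices with prescribed zero entries are rarely
polynomial in the field size. If a poset contains the incidence poset of the
Fano plane, then the number of matrices of some Jordan type in its incidence
algebra is not a polynomial, whatever the rest of the poset may be. Hence only
$2^{o(n^2)}$ posets or matrix supports of size $n$ have polynomial counts. We
then prove a density version of the Belkale--Brosnan theorem: the Jordan counts
of any family of posets of positive density recover the point counts of all
schemes of finite type over $\mathbb Z$. Finally, we use Fourier duality to
prove the same for spanning tree hypersurfaces over fields of odd order. In
particular, Kontsevich's conjecture, in Stanley's form, fails for almost all
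graphs.
\end{abstract}

\section{Introduction}

For many natural zero patterns, the number of matrices over a finite field with
that pattern and a given rank or Jordan type is a polynomial in the field size.
Patterns for which this fails are also known, but they are specially
constructed, and they do not tell us which behavior is the rule. We first give
local obstructions to polynomiality, then state a universality theorem for
families of positive density, and finally turn to Kontsevich's conjecture.
Sections~\ref{sec:plane}--\ref{sec:laplacian} contain the proofs.

\subsection{Incidence spaces and forbidden patterns}

The letter $q$ always stands for a prime power, $[n]=\{1,\dots,n\}$, and
logarithms are to base $2$. A function of $q$ is \emph{eventually polynomial} if
it agrees with an element of $\mathbb Q[t]$ at all large prime powers. It is
\emph{polynomial at large primes} if it does so at all large primes.

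\begin{definition}[Rank counts and Jordan counts]
A \emph{support} is a subset $R\subseteq A\times B$, where $A$ and $B$ are finite
sets. Write $\overline R$ for its complement, and $m_r(R;q)$ for the number of
$A\times B$ matrices of rank $r$ over $\Fq$ that vanish outside $R$. For a poset
$P$ of size $n$ put $R_P=\{(u,v):u<_Pv\}$. The matrices supported on $R_P$ are
the nilpotent elements of the incidence algebra of $P$. The \emph{Jordan count}
$F_q(P,\mu)$ is the number of these with Jordan type $\mu\vdash n$. A matrix of
type $\mu$ has rank $n-\ell(\mu)$, where $\ell(\mu)$ is the number of parts, so
\begin{equation}\label{eq:rank-jordan}
 m_r(R_P;q)=\sum_{\ell(\mu)=n-r}F_q(P,\mu).
\end{equation}
\end{definition}

Rank counts are polynomial for Ferrers boards \cite{Haglund} and for several
larger families \cite{KLM,LM}. Mallahi-Karai, Ram and Salmasian \cite{MRS}
showed that Jordan counts are polynomial for shuffle--prefix posets, and that
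polynomiality survives ordinal sums and depends only on the comparability graph.
Their results cover $14{,}876$ of the $16{,}999$ posets with eight elements.

A support $R\subseteq[n]^2$ has \emph{class type polynomiality} if, for large
$q$, the number of matrices supported on $R$ in a conjugacy class is given by a
polynomial depending only on Green's type of the class. Ram
\cite[Problem~5.11]{Ram} asks which supports have this property. The number of
classes of given type and rank is polynomial in $q$, so the property forces all
rank counts to be eventually polynomial.

\begin{definition}[Two configurations]
Let $\Fano$ and $\MK$ be the point--line incidence graphs of the Fano and
M\"obius--Kantor configurations. Their points are $\mathbb Z/7$ and
$\mathbb Z/8$, respectively, and their lines are the sets $\{i,i+1,i+3\}$. We
regard a support $R\subseteq A\times B$ as a bipartite graph on $A\sqcup B$, and
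say that $R$ \emph{contains} $\Gamma$ if it has an induced subgraph isomorphic to
$\Gamma$. The \emph{Fano poset} consists of the seven points and seven lines of
the Fano plane, ordered by inclusion.
\end{definition}

Stembridge \cite{Stembridge} found that $m_7(\Fano;q)$ is not a polynomial. This
alone says nothing about larger supports, in which contributions from different
submatrices might cancel. Our first theorem shows that they cannot all cancel.

\begin{theorem}[Forbidden patterns]\label{thm:forbidden}
Let $R$ be a support.
\begin{enumerate}
\item If $R$ or $\overline R$ contains $\Fano$, then some $m_r(R;q)$ is not
eventually polynomial.
\item If $R$ or $\overline R$ contains $\MK$, then some $m_r(R;q)$ is not
polynomial at large primes.
\end{enumerate}
In particular, by \eqref{eq:rank-jordan}, a poset with polynomial Jordan counts
has no induced Fano subposet.
\end{theorem}

\begin{example}
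The Boolean lattice on seven or more atoms contains the Fano poset, so one of its
Jordan counts is not a polynomial. With eight or more atoms, one of them is not
even polynomial at large primes.
\end{example}

\begin{corollary}\label{cor:count}
At most $2^{O(n^{11/6}\log n)}$ supports in $[n]^2$ have eventually polynomial
rank counts. The same bound holds for supports with class type polynomiality and
for posets on $[n]$ with polynomial Jordan counts. If polynomiality is required
only at large primes, the bound is $2^{O(n^{13/7}\log n)}$.
\end{corollary}

For comparison, there are $2^{n^2/4+O(n)}$ posets on $[n]$ \cite{KR}. Thus the
high proportion of polynomial posets seen in small sizes does not persist. We do
not obtain the complete classification asked for in \cite{Ram}.

\subsection{Universality in families of positive density}

The two patterns above cause only a dependence on congruence conditions. Far more
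happens for a typical poset.

\begin{definition}[Density and universality]
A family of graphs, posets or supports has \emph{positive density} if there is a
$\delta>0$ such that, for infinitely many $n$, it contains at least a fraction
$\delta$ of all such objects on $[n]$. A property holds for \emph{almost all}
objects if the exceptions do not have positive density.

A set $\mathcal S$ of functions of $q$ is \emph{universal} if, for every scheme
$X$ of finite type over $\mathbb Z$ and every $k\geq1$, there are finitely many
$f_i\in\mathcal S$ and $c_i\in\mathbb Q(t)$ with
\begin{equation}\label{eq:universal}
 |X(\Fq)|=\sum_i c_i(q)f_i(q)+O(q^{-k})\qquad(q\to\infty).
\end{equation}
It is \emph{universal for odd $q$} if this holds as $q\to\infty$ through odd
prime powers.
\end{definition}

For large $q$, rounding the sum in \eqref{eq:universal} gives $|X(\Fq)|$ exactly.

\begin{theorem}[Density universality]\label{thm:jordan}
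For every family of supports of positive density, the rank counts $m_r(R;q)$ with
$R$ in the family and $r\leq3$ form a universal set. For every family of posets
of positive density, so do the Jordan counts $F_q(P,\mu)$ with $P$ in the family
and $\ell(\mu)\geq|P|-3$.
\end{theorem}

\subsection{The application to Kontsevich's conjecture}

\begin{definition}[Spanning tree counts]
For a simple graph $G$ let $Q_G(\xi)=\sum_{F}\prod_{e\in F}\xi_e$, the sum being
over spanning trees $F$, and put
\[
 g_G(q)=\#\{\xi\in\Fq^{E(G)}:Q_G(\xi)\neq0\}.
\]
\end{definition}

Kontsevich conjectured that the analogous count for the dual polynomial
$\sum_F\prod_{e\notin F}\xi_e$ is always a polynomial in $q$. Stanley
\cite{Stanley} showed that this is equivalent to the polynomiality of every
$g_G$. Belkale and Brosnan \cite{BB} disproved the conjecture by showing that the
functions $g_G$ span all point counts over a localization of $\mathbb Z[q]$.
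Explicit counterexamples followed \cite{Doryn,Schnetz,BS}.

The theorem of \cite{BB} is sometimes summarized by saying that the conjecture
fails for almost all graphs; see \cite{Doryn}. However, a spanning theorem does
not control the proportion of counterexamples, and its proof uses only graphs
with a vertex adjacent to all others, which have density zero. We prove the
density statement for $g_G$.

\begin{theorem}[Density universality for graph hypersurfaces]\label{thm:graphs}
For every family of graphs of positive density, the functions $g_G$ with $G$ in
the family form a set that is universal for odd $q$.
\end{theorem}

\begin{corollary}\label{cor:almost-all}
Let $\mathcal Q$ be the set of odd primes, or the set of powers of a fixed odd
prime. For almost all graphs $G$, there is no finite set of polynomials such
that, for each $q\in\mathcal Q$, one of them takes the value $g_G(q)$ at $q$. In
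particular $g_G$ is neither a polynomial nor a quasipolynomial. Almost every
poset has a Jordan count with the same property.
\end{corollary}

Stanley's equivalence involves all minors of a graph, so it does not transfer
these statements to the dual polynomial, which we do not treat.

Like \cite{BB}, we reduce to counting representations of a matroid by taking an
alternating sum over graphs. The difference is that we cannot choose the graphs.
We find inside the given family a set of graphs that differ in boundedly many
edges, and show that the alternating sum over this set has the desired count as
its leading term. The rest of the graph, which is pseudorandom, suppresses all
other terms.

\section{Configurations in the projective plane}\label{sec:plane}

Fix a nontrivial additive character $\psi$ of $\Fq$. For $G\subseteq A\times B$,
let $Z(G)$ be the number of pairs of maps $x:A\to\Fq^3$ and $y:B\to\Fq^3$ such
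that $x_i\cdot y_j=0$ for all $(i,j)\in G$. The next lemma is a form of the
MacWilliams identity for rank counts \cite{Delsarte,LM}.

\begin{lemma}\label{lem:Z}
The function $Z(G)$ is a $\mathbb Z[q]$-linear combination of the
$m_r(\overline G;q)$ with $r\leq3$. Moreover,
\[
 Z(G)=q^{3|A|+3|B|-|G|}\sum_r q^{-3r}m_r(G;q).
\]
\end{lemma}

\begin{proof}
Fix a matrix $D$ of rank $r$. To write $D=(x_i\cdot y_j)$, choose an $A\times3$
matrix $x$ whose column space contains that of $D$, and then choose $y$ in
$q^{(3-\rk x)|B|}$ ways. The total is an integer polynomial depending only on
$r$, $|A|$ and $|B|$, and it is zero for $r>3$. This gives the first claim. For
the second, sum $\psi(\sum D_{ij}\,x_i\cdot y_j)$ over all $x$, all $y$ and all
$D$ supported on $G$, in the two possible orders.
\end{proof}

Let $H$ be a bipartite graph whose sides are called points and lines. Write
$\hom(H)$ for the number of maps sending them to points and lines of
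$\mathbb P^2(\Fq)$ so that edges go to incident pairs, and $\inj(H)$ for the
number of injective such maps. Write $|H|$ for the number of vertices. Sorting
$(x,y)$ by the set $S$ of vertices with nonzero vector gives
\begin{equation}\label{eq:expansion}
 Z(G)=\sum_{S\subseteq A\sqcup B}(q-1)^{|S|}\hom(G[S]).
\end{equation}
Expansions in powers of $q-1$ were used for rank counts in \cite{LLMPSZ,CS}.

Call $H$ \emph{reduced} if it is nonempty, has minimum degree at least $3$, and
has no $4$-cycle. The following reduction is a variant of Glynn's method for
counting arcs \cite{Glynn}.

\begin{lemma}\label{lem:reduction}
If $H$ is not reduced, then $\hom(H)$ is a $\mathbb Z[q]$-linear combination of
$1$ and the functions $\inj(\Gamma)$ with $\Gamma$ reduced and $|\Gamma|<|H|$. If
$H$ is reduced, then the same is true of $\hom(H)-\inj(H)$.
\end{lemma}

\begin{proof}
Use induction on $|H|$, the empty graph being trivial. If $v$ has degree $0$, $1$
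or $2$, then $\hom(H)$ equals, respectively,
\[
 (q^2+q+1)\hom(H-v),\qquad (q+1)\hom(H-v),\qquad \hom(H-v)+q\hom(H'),
\]
where $H'$ arises from $H-v$ by identifying the two neighbors of $v$. Otherwise,
sort maps by their fibers. By M\"obius inversion, $\hom(H)-\inj(H)$ is an integer
combination of the $\hom(H')$ for proper quotients $H'$ of $H$. If $H$ has a
$4$-cycle then $\inj(H)=0$, and if not then $H$ is reduced.
\end{proof}

\begin{lemma}\label{lem:small}
If $\Gamma$ is reduced, then $\inj(\Gamma)$ is divisible by $|\PGL_3(\Fq)|$. The
only reduced graphs with at most $16$ vertices are $\Fano$ and $\MK$, and
\[
 \inj(\Fano)=\nu_7(q)|\PGL_3(\Fq)|,\qquad \inj(\MK)=\nu_8(q)|\PGL_3(\Fq)|.
\]
Here $\nu_7(q)$ is $1$ for even $q$ and $0$ for odd $q$, and $\nu_8(q)$ is the
number of roots of $a^2-a+1$ in $\Fq$.
\end{lemma}

\begin{proof}
Take two lines of $\Gamma$ through a point, and two further points on each. Under
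an injective map these four points are in general position, so $\PGL_3(\Fq)$ acts
freely on the injective maps.

Suppose $\Gamma$ has $k$ points and $l$ lines, with $k+l\leq16$. A line with $j$
points meets at least $2j$ other lines, so $l\geq2j+1\geq7$. Also
$3l\leq\binom k2$. These inequalities and their duals force $k=l\in\{7,8\}$ and
all degrees equal to $3$. The configurations $7_3$ and $8_3$ are unique
\cite{Grunbaum}.

For $\Fano$, the four points off a line map to a quadrangle and the other three
to its diagonal points. These are collinear exactly in characteristic $2$.

For $\MK$, the points $0,2,4,6$ are joined cyclically by four distinct lines, so
they map to a quadrangle. Normalize them to $(1,0,0)$, $(0,1,0)$, $(0,0,1)$,
$(1,1,1)$. The points $7,1,3,5$ on those four lines then have the form $(a,1,0)$,
$(0,b,1)$, $(1,1,c)$, $(d,1,1)$. The remaining lines $013$, $235$, $457$, $671$
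impose $bc=1$, $cd=1$, $d=a$ and $1-a+ab=0$. Thus $a=b=d=c^{-1}$ and
$a^2-a+1=0$. A root is different from $0$ and $1$, so it gives eight distinct
points and eight distinct lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forbidden}]
Let $G$ be $R$ or $\overline R$. Put $k=7$ in case (a) and $k=8$ in case (b), and
let $\omega$ be the number of induced copies of $\Gamma_k$ in $G$. In case (a) let
$q$ range over large prime powers. In case (b) let it range over large primes, so
that $\inj(\Fano)=0$. Suppose that all $m_r(R;q)$ are polynomial in this range.
We show that $\omega=0$.

Apply Lemmas~\ref{lem:reduction} and~\ref{lem:small} to \eqref{eq:expansion}.
The terms with $|S|\leq2k$ are polynomials, apart from one extra summand
$(q-1)^{2k}\inj(\Gamma_k)$ for each induced copy of $\Gamma_k$. Each term with
$|S|>2k$ is a polynomial plus an integer multiple of
$(q-1)^{2k+1}|\PGL_3(\Fq)|$. Hence there is a polynomial $p$ such that
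\[
 \zeta(q)=\frac{Z(G)-p(q)}{(q-1)^{2k}|\PGL_3(\Fq)|}
\]
is an integer congruent to $\omega\nu_k(q)$ modulo $q-1$.

By Lemma~\ref{lem:Z}, $\zeta$ is a rational function in our range. It takes
integer values at infinitely many integers, so it lies in $\mathbb Q[t]$. If $b$
is a common denominator of its coefficients, then $q-1$ divides
$b\zeta(1)-b\omega\nu_k(q)$. This integer is bounded, so
$\zeta(1)=\omega\nu_k(q)$ for all large $q$ in the range. But $\nu_7$ takes the
values $0$ and $1$ infinitely often, and $\nu_8$ takes the values $0$ and $2$ at
infinitely many primes. Therefore $\omega=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We follow the counting argument of \cite{AMY}. View the rows of $R$ as subsets of
$[n]$. If they cut out every subset of some set of $k$ columns, with
$k\in\{7,8\}$, then $R$ contains $\Gamma_k$. By Theorem~\ref{thm:forbidden}, the
rows therefore have VC dimension at most $d$, where $d=6$ for eventual
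polynomiality and $d=7$ for polynomiality at large primes.

Haussler's theorem \cite{Haussler} says that a family of subsets of $[n]$ of VC
dimension at most $d$, with pairwise symmetric differences of size at least $l$,
has $O_d((n/l)^d)$ members. So among any $j\geq2$ rows, two differ in
$O(nj^{-1/d})$ places. Record the two indices and these places, delete one of the
two rows, and repeat. This describes $R$ with $O(n^{2-1/d}\log n)$ bits. The
statements on posets and class types follow from the one on rank counts.
\end{proof}

\section{Cubes of graphs}\label{sec:cubes}

\subsection{Matroids}

From now on $M$ is a loopless matroid of rank $3$ on a finite set $T$. A family
of vectors $(f_t)_{t\in T}$ \emph{dominates} $M$ if it is linearly independent on
every independent set of $M$. It \emph{represents} $M$ if it is independent on no
other set. Let $\rep_M(q)$ be the number of families in $\Fq^3$ representing $M$.

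The next lemma is the counting form of Mn\"ev's theorem; compare \cite{BB}. We
include the classical proof by von Staudt's constructions.

\begin{lemma}\label{lem:staudt}
For every scheme $X$ of finite type over $\mathbb Z$, the function $|X(\Fq)|$ is
a $\mathbb Q(q)$-linear combination of functions $\rep_M(q)$.
\end{lemma}

\begin{proof}
We may assume $X$ is affine. After adding variables for subexpressions, it is
defined by $u_1=1$ and equations of the forms $u_a+u_b=u_c$ and $u_au_b=u_c$.

Consider the following labeled points of $\mathbb P^2(\Fq)$. First take
$O,I,H,W$ in general position. They fix affine coordinates in which $O=(0,0)$,
$I=(1,1)$, and $H,W$ are the horizontal and vertical points at infinity. Next
take $J=OI\cap HW$, and for each variable a point $(u_a,0)\neq H$ on $OH$.
Finally take the points $(u_a,u_a)$, and then the points $(u_a,u_b)$. Each of
these is determined from earlier points by two collinearities. The three kinds of
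equation say that the triples
\[
 \{W,I,(u_1,0)\},\qquad\{J,(u_a,0),(u_c,u_b)\},\qquad\{O,(u_1,u_a),(u_b,u_c)\}
\]
are collinear. So, if $T$ is the set of labels, a fixed list of dependence and
independence conditions is satisfied by exactly
$(q-1)^{|T|}|\PGL_3(\Fq)|\,|X(\Fq)|$ families of nonzero vectors. Sort these
families by the matroid they represent.
\end{proof}

Put
\[
 \kappa=2^{-|T|}\sum_{I\subseteq T}\rk_M(I)\leq3,\qquad \eta=2^{-|T|-1}.
\]

\begin{lemma}\label{lem:gap}
Let $(f_v)_{v\in C}$ be a finite family of vectors, where $C\supseteq T$, and
suppose that $(f_t)_{t\in T}$ dominates $M$. Then the mean rank of a uniformly
random subfamily is at least $\kappa$. It is at least $\kappa+\eta$ unless
$(f_t)_{t\in T}$ represents $M$ and $f_v=0$ for all $v\notin T$.
\end{lemma}

\begin{proof}
The subfamily indexed by $Y$ has rank at least $\rk_M(Y\cap T)$. If $M$ is not
represented, the inequality is strict for at least one value of $Y\cap T$. If
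$f_v\neq0$ with $v\notin T$, it is strict whenever $v\in Y$ and
$Y\cap T=\varnothing$.
\end{proof}

To \emph{peel} a family of vectors $L$ times means to remove a basis $C_1$ of the
family, then a basis $C_2$ of what remains, and so on up to $C_L$. The span $W$
of the vectors indexed by $C_L$ is called the \emph{core}. It lies in the span of
each $C_i$, and it contains every vector that was not removed.

\subsection{Finding a cube}

We work in two settings: graphs on $[n]$, and bipartite graphs with fixed sides
$A,B$ of sizes between $n/5$ and $n$. The matroid $M$ and the density $\delta$
are fixed first, then $n$ is taken large, and then $q\to\infty$. The symbols
$o(\cdot)$ and $O(\cdot)$ in exponents and vertex counts refer to $n$ and are
uniform in $q$. The symbols $\ll$ and $O(q^{a})$ allow constants depending on $n$.

Let $\Nb(j)$ be the neighborhood of $j$. A graph on $[n]$ is \emph{typical} if:
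\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item every degree is within $\sqrt{n\log n}$ of $n/2$;
\item whenever $Y\subseteq C$ and $|C|\leq\frac1{10}\log n$, the number of
$j\notin C$ with $\Nb(j)\cap C=Y$ is within $n^{2/3}$ of $2^{-|C|}n$.
\end{enumerate}
A bipartite graph is typical if (T2) holds for $C$ in either side and $j$ in the
other, with $2^{-|C|}n$ replaced by $2^{-|C|}$ times the size of that other side.
By Hoeffding's inequality and a union bound, all but a fraction $o(1)$ of graphs
are typical in both settings.

\begin{definition}[Cubes]
A \emph{type} is a pair $(I,t)$ with $t\notin I$ and $I\cup\{t\}$ independent in
$M$. Let $\mathcal B$ be an index set with $s$ indices $\beta$ of each type
$(I_\beta,t_\beta)$. An \emph{$(M,s)$-cube} is a typical graph $G$ with disjoint
nonempty vertex sets $T$ and $J_\beta$ $(\beta\in\mathcal B)$ such that
\[
 \Nb(j)\cap T=I_\beta\qquad\text{for all }j\in J_\beta.
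\]
Put $J=\bigcup J_\beta$. In the bipartite setting we require $T\subseteq A$ and
$J\subseteq B$. In the other setting we require that $T$ span no edge and that $J$
be a clique, and we put $B=[n]\setminus T$. For $\cE\subseteq\mathcal B$, the
\emph{corner} $G_\cE$ is obtained from $G$ by joining $t_\beta$ to all of
$J_\beta$ for every $\beta\in\cE$.
\end{definition}

The next lemma is a Sperner-type density theorem in the spirit of \cite{GRS}.

\begin{lemma}\label{lem:cube}
Fix $M$, $s$ and $\delta>0$. In either setting, for large $n$, any family
$\mathcal F$ containing a fraction $\delta$ of the graphs contains all corners of
some $(M,s)$-cube.
\end{lemma}

\begin{proof}
Let $h=|\mathcal B|$ and fix $m$ with $h/\sqrt m<(\delta/2)^{2^h}$. Discard the
graphs in $\mathcal F$ that are not typical.

Consider the following pattern on $T$ and disjoint $m$-sets $J_\beta^0$. Each
$j\in J_\beta^0$ is adjacent to $I_\beta$ and not adjacent to
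$T\setminus(I_\beta\cup\{t_\beta\})$. The pairs $t_\beta j$ with $j\in J_\beta^0$
are left \emph{free}. In the nonbipartite setting, $T$ spans no edge and
$\bigcup J_\beta^0$ is a clique. Let $\Pi$ be the number of placements of this
pattern in a uniformly random graph. Disjoint placements are independent, so
$\Pi/\EE\Pi\to1$ in $L^2$. Hence
$\EE[1_{\mathcal F}\Pi]\geq(\delta-o(1))\EE\Pi$. So, conditionally on some
placement, $\mathcal F$ has probability at least $\delta/2$. We may then fix all
pairs that are not free and keep this bound. We obtain a set $\mathcal A$ of
density at least $\delta/2$ in $\prod_\beta2^{J_\beta^0}$.

A uniform subset of $J_\beta^0$ can be sampled by choosing a uniform maximal
chain and then its member of size $i$ with probability $2^{-m}\binom mi$. Fix
chains on whose product $\mathcal A$ has measure at least $\delta/2$. Draw two
independent members of each chain. By $h$ applications of the Cauchy--Schwarz
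inequality, all $2^h$ resulting tuples lie in $\mathcal A$ with probability at
least $(\delta/2)^{2^h}$. The two members coincide for some $\beta$ with
probability at most $h/\sqrt m$. So there is an outcome in which all the tuples
lie in $\mathcal A$ and each pair is strictly nested. Let $J_\beta$ be the
difference of the pair, and let $G$ correspond to the smaller members.
\end{proof}

\subsection{The alternating sum}

Fix a cube $G$. A matrix $D$, with entries indexed by the possible edges, is
\emph{admissible} if it vanishes on the edges of $G$ and, for every $\beta$, has
$D_{t_\beta j}\neq0$ for some $j\in J_\beta$. By inclusion--exclusion, for every
function $w$,
\begin{equation}\label{eq:alternating}
 \sum_{\cE\subseteq\mathcal B}(-1)^{|\cE|}\sum_{D=0\text{ on }G_\cE}w(D)
 =\sum_{D\text{ admissible}}w(D).
\end{equation}

\begin{lemma}\label{lem:witness}
Let $D$ be admissible. Suppose that $D_{tj}=f_t(z_j)$ for $t\in T$ and $j\in J$,
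where the $z_j$ are vectors in a space of dimension at most $d$ and the $f_t$ are
linear forms. Let $W$ be the span of $(z_j)_{j\in J}$, or its core after $L$
peelings, where $s>dL$. Then $(f_t|_W)_{t\in T}$ dominates $M$.
\end{lemma}

\begin{proof}
Peeling removes at most $dL$ vectors. So for each type $(I,t)$ there is a $\beta$
of that type with $z_j\in W$ for all $j\in J_\beta$. One of these vectors is
killed by the forms indexed by $I$ but not by $f_t$. Hence $f_t|_W$ is outside
the span of those forms. Now use induction on the size of an independent set.
\end{proof}

Let $x:T\to\Fq^3$ represent $M$. The number of maps $y:B\to\Fq^3$ for which the
matrix $(x_t\cdot y_j)$, extended by zero, is admissible equals
\begin{equation}\label{eq:pi}
 \pi(q)=\prod_{j\in B}q^{3-\rk_M(\Nb(j)\cap T)}
        \prod_{\beta\in\mathcal B}\bigl(1-q^{-|J_\beta|}\bigr).
\end{equation}
This is a nonzero polynomial independent of $x$. By (T2) its degree is
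$(3-\kappa+o(1))|B|$.

\section{Universality of Jordan counts}\label{sec:jordan}

\begin{proposition}\label{prop:bipartite}
Choose $L$ with $15(7/8)^L<\eta/4$, and let $G$ be a bipartite $(M,3L+1)$-cube.
For large $n$,
\[
 \sum_\cE(-1)^{|\cE|}Z(G_\cE)=\pi(q)\bigl(\rep_M(q)+O(q^{-\eta|B|/2})\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:alternating}, the left side counts the pairs $(x,y)$ for which
$(x_i\cdot y_j)$ is admissible. Those in which $x|_T$ represents $M$ and $x$
vanishes outside $T$ contribute exactly $\pi(q)\rep_M(q)$.

Consider any other admissible pair, and peel $(y_j)_{j\in J}$ to get
$C_1,\dots,C_L$. By Lemma~\ref{lem:witness}, $x|_T$ dominates $M$ and the core is
$\Fq^3$. So each $C_l$ indexes a basis, and $x_i=0$ whenever $\Nb(i)$ contains
some $C_l$. By (T2), at most $((7/8)^L+o(1))|A|$ vertices $i\in A$ escape this
condition. The number of choices for the sets $C_l$ does not depend on $q$, and
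$|A|\leq5|B|$. So there are $\ll q^{(\eta/4+o(1))|B|}$ possibilities for $x$.

Given $x$, let $C$ consist of $T$ and, if there is one, a vertex outside $T$ at
which $x\neq0$. Each $y_j$ is orthogonal to the $x_i$ with $i\in\Nb(j)\cap C$. By
Lemma~\ref{lem:gap} and (T2), there are at most
$q^{(3-\kappa-\eta+o(1))|B|}$ possibilities for $y$. Multiply the two bounds and
compare with the degree of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
By Lemma~\ref{lem:staudt}, it suffices to approximate each $\rep_M$ to within an
arbitrary negative power of $q$. For supports, apply Lemma~\ref{lem:cube} to
their complements, with $n$ arbitrarily large. Then use
Proposition~\ref{prop:bipartite} and Lemma~\ref{lem:Z}.

For posets we use the theorem of Kleitman and Rothschild \cite{KR}. Almost every
poset on $[n]$ is a union of three antichains $P_1,P_2,P_3$, each of size at
least $n/5$, such that all relations go from a lower index to a higher one and
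every element of $P_1$ is below every element of $P_3$.

Such a poset is specified by the partition and by two arbitrary bipartite graphs
$G'\subseteq P_1\times P_2$ and $G\subseteq P_2\times P_3$ of incomparable pairs.
For almost all of these data, $P_1$ and $P_3$ are the sets of minimal and maximal
elements, so the poset determines the data. Suppose our family contains a
fraction $\delta$ of the posets on $[n]$, with $n$ large. Then for some partition
and some $G'$, it contains the posets given by a fraction $\delta/2$ of the
graphs $G$. By Lemma~\ref{lem:cube}, it contains the posets $P_\cE$ given by the
corners of an $(M,3L+1)$-cube $G$, with $T\subseteq P_2$ and $J\subseteq P_3$.

The sum $\sum_\cE(-1)^{|\cE|}Z(\overline{R_{P_\cE}})$ counts pairs
$x,y:[n]\to\Fq^3$ for which $(x_u\cdot y_v)$ is supported on $R_{P_\varnothing}$
and has admissible $P_2\times P_3$ block. By Lemma~\ref{lem:witness}, both $x|_T$
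and $y|_J$ span $\Fq^3$. No element of $T$ is below an element of $P_1\cup P_2$,
so $y$ vanishes on $P_1\cup P_2$. Likewise $x$ vanishes on $P_3$. There is then
no condition on $x|_{P_1}$, and so
\[
 \sum_\cE(-1)^{|\cE|}Z(\overline{R_{P_\cE}})
 =q^{3|P_1|}\sum_\cE(-1)^{|\cE|}Z(G_\cE).
\]
Now apply Proposition~\ref{prop:bipartite}, Lemma~\ref{lem:Z} and
\eqref{eq:rank-jordan}.
\end{proof}

\section{Fourier duality for Laplacians}\label{sec:laplacian}

In this section $q$ is odd, $n$ is large, and
\[
 V=[n],\qquad N=n-1,\qquad K=\bigl\lceil n^{1/2}(\log n)^{1/4}\bigr\rceil.
\]
We use the following standard fact, obtained by row and column operations.
\begin{quote}
$(\ast)$ A symmetric matrix
$\left(\begin{smallmatrix}S&Y\\Y^{\mathsf T}&0\end{smallmatrix}\right)$ is
congruent to the orthogonal sum of $\rk Y$ hyperbolic planes, the restriction of
$S$ to the left kernel of $Y$, and a zero form.
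\end{quote}

\subsection{The dual space}

Let $U$ be the quotient of $\Fq^V$ by the constants. Its dual $U^*$ consists of
the vectors with coordinate sum zero. For $\xi=(\xi_{ij})_{i<j}$ put
\[
 \Delta_\xi(u,u')=\sum_{i<j}\xi_{ij}(u_i-u_j)(u'_i-u'_j).
\]
This identifies the vectors $\xi$ with the symmetric bilinear forms on $U$. Let
$c(\xi)$ be the corank of $\Delta_\xi$, and let $w(\xi)$ be the indicator of
$c(\xi)=0$. Write $\EE_G$ for the average over all $\xi$ supported on the edges
of $G$. The matrix-tree theorem gives
\begin{equation}\label{eq:matrix-tree}
 q^{-|E(G)|}g_G(q)=\EE_G\,w.
\end{equation}

From now on $D$ is a symmetric $V\times V$ matrix with zero diagonal, and
$\xi\cdot D=\sum_{i<j}\xi_{ij}D_{ij}$. Let $\widehat f(D)$ be the average of
$f(\xi)\psi(-\xi\cdot D)$ over all $\xi$. Fourier inversion gives
\begin{equation}\label{eq:poisson}
 \EE_Gf=\sum_{D=0\text{ on }G}\widehat f(D).
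\end{equation}

The formula $S_D(\lambda)=-\frac12\lambda^{\mathsf T}D\lambda$ identifies the
matrices $D$ with the quadratic forms on $U^*$, and $S_D(e_i-e_j)=D_{ij}$. Let
$\rho(D)$ be the rank of $S_D$. Border $D$ by a row and column indexed by a new
symbol $\infty$, with $0$ in the corner and $1$ elsewhere. By $(\ast)$, the
resulting matrix $\widetilde D$ has rank $d=\rho(D)+2$.

So $\widetilde D$ is the Gram matrix of vectors $z_v$, for $v\in V\cup\{\infty\}$,
that span a nondegenerate space $E$ of dimension $d$. There are only two such
spaces up to isometry, so we may bound numbers of matrices by counting families
$z$. For $v\in V$ we have $\langle z_v,z_v\rangle=0$ and
$\langle z_\infty,z_v\rangle=1$. If $D$ vanishes on $G$, then adjacent vertices
have orthogonal vectors. For a subspace $W\subseteq E$ and a set $Y\subseteq V$,
let $\rk_W(Y)$ be the rank of the forms $\langle z_v,\cdot\rangle|_W$ with
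$v\in Y$.

\begin{lemma}\label{lem:crude}
Let $G$ be typical, let $\rho\leq4K$, and put $\rho^*=\min(\rho,\log n)$. The
number of $D$ vanishing on $G$ with $\rho(D)=\rho$ is
$\ll q^{n(\rho/2+2-\rho^*/100)}$.
\end{lemma}

\begin{proof}
Peel $(z_v)_{v\in V}$ twice, obtaining $C=C_1\cup C_2$ and a core $W$ of
dimension $a$. There are $\ll q^{O(d^2)}$ choices for $C_1$, $C_2$ and the
vectors on $C\cup\{\infty\}$. Every other $z_j$ lies in a subspace of $W$ of
dimension $a-\rk_W(\Nb(j)\cap C)$.

The vectors on $C_1\cup\{\infty\}$ span $E$, so there is a set $I\subseteq C_1$
with $|I|=\rk_W(I)=a-1$. Put
$b=\lfloor\min(d/3,\frac1{20}\log n)\rfloor$. We claim that
\begin{equation}\label{eq:crude}
 \sum_{j\notin C}\bigl(a-\rk_W(\Nb(j)\cap C)\bigr)
 \leq n\Bigl(\frac{d+1}2-\frac b4\Bigr)+O\bigl(d\sqrt{n\log n}+d^2\bigr)+o(n).
\end{equation}
If $a\leq d-b$, this follows from $\rk_W(\Nb(j)\cap C)\geq|\Nb(j)\cap I|$ and
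(T1).

Suppose $a>d-b$. Then $\rk_W(C_2)=a-\dim(W\cap W^\perp)\geq2a-d>b$. Choose
$I_2\subseteq C_2$ with $|I_2|=\rk_W(I_2)=b$. By the exchange property we can
write $I=I_0\sqcup I_1$ with $|I_1|=b$ and $\rk_W(I_0\cup I_2)=a-1$. Let $\rk'$
denote the rank of forms on $W$ modulo the span of those indexed by $I_0$. Then
\[
 \rk_W(\Nb(j)\cap C)\geq|\Nb(j)\cap I_0|+\rk'\bigl(\Nb(j)\cap(I_1\cup I_2)\bigr).
\]
Both $I_1$ and $I_2$ are independent for $\rk'$. A subset of $I_1$ of size $i$
can be extended independently by $b-i$ elements of $I_2$. So a uniformly random
subset of $I_1\cup I_2$ has mean rank at least $b/2+b/4$. Apply (T1) to $I_0$ and
(T2) to $I_1\cup I_2$. Up to the stated errors, the sum of the ranks is at least
$n((a-1)/2+b/4)$. This proves \eqref{eq:crude}.

Finally, $b\geq\rho^*/20-1$. The error terms are $o(n)$ when $\rho\leq\log n$,
and $o(n\log n)$ throughout the range $\rho\leq4K$. The lemma follows.
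\end{proof}

\subsection{Truncation}

The terms of \eqref{eq:poisson} with $\rho(D)$ close to $n$ are too numerous to
bound one by one. We therefore replace $w$ by a nearby function whose transform
is supported in low rank. Put $\chi_k^\pm(\xi)=(\pm1)^{N-c(\xi)}q^{kc(\xi)}$.

\begin{lemma}\label{lem:moments}
Let $1\leq k\leq2K$ and $\rho=\rho(D)$. Then $\widehat{\chi_k^\pm}(D)=0$ if
$\rho>2k$, and otherwise
$\widehat{\chi_k^\pm}(D)\ll q^{-\rho N/2+2k\rho+k^2/2}$.
\end{lemma}

\begin{proof}
Let $\theta^+$ and $\theta^-$ be the split and nonsplit nondegenerate quadratic
forms on $\Fq^{2k}$. For $a\neq0$ we have $\sum_v\psi(a\theta^\pm(v))=\pm q^k$.
Diagonalizing $\Delta_\xi$ therefore gives
\[
 \chi_k^\pm(\xi)=q^{-kN}\sum_{\sigma}
 \psi\Bigl(\sum_{i<j}\xi_{ij}\,\theta^\pm(\sigma(e_i-e_j))\Bigr),
\]
where $\sigma$ ranges over the linear maps $U^*\to\Fq^{2k}$. So
$q^{kN}\widehat{\chi_k^\pm}(D)$ is the number of $\sigma$ with
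$\theta^\pm\circ\sigma=S_D$. There are none if $\rho>2k$.

Otherwise, choose $\sigma$ on a complement of the radical of $S_D$, in at most
$q^{2k\rho}$ ways. The image is nondegenerate, and its orthogonal complement has
dimension $m=2k-\rho$. The radical maps onto a totally isotropic subspace of this
complement, of some dimension $i\leq m/2$. There are
$\ll q^{i(m-i)-i(i+1)/2}$ such subspaces, and at most $q^{iN}$ maps to each. The
quantity $iN+im-3i^2/2$ increases for $0\leq i\leq m/2$, so it is at most
$mN/2+m^2/8\leq kN-\rho N/2+k^2/2$.
\end{proof}

With $c=c(\xi)$, define
\[
 \phi(\xi)=\frac{1+(-1)^c}2\;q^c\prod_{i=1}^K\frac{1-q^{c-2i}}{1-q^{-2i}}.
\]

\begin{lemma}\label{lem:truncation}
Let $\rho=\rho(D)$. Then $\widehat\phi(D)=0$ if $\rho>2K+2$, and otherwise
$\widehat\phi(D)\ll q^{-\rho N/2+(2\rho+1)^2/2}$. If $G$ contains a typical graph
on $V$, then $\EE_G|\phi-w|\ll q^{-K^2/2}$. In particular,
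$\widehat\phi(D)-\widehat w(D)\ll q^{-K^2/2}$ for every $D$.
\end{lemma}

\begin{proof}
Expanding the product writes $\phi$ as a combination of the $\chi_k^\pm$ with
$1\leq k\leq K+1$, with coefficients $\ll q^{-k(k-1)}$. The first assertion
follows from Lemma~\ref{lem:moments} and the inequality
$k(2\rho+1)-k^2/2\leq(2\rho+1)^2/2$.

We have $\phi=w$ when $c\leq2K$. When $c>2K$,
\[
 \phi\ll q^{(K+1)c-K(K+1)}\leq q^{K-3K^2}\chi_{2K}^+.
\]
By \eqref{eq:poisson} and Lemmas~\ref{lem:crude} and~\ref{lem:moments},
\[
 \EE_G\,\chi_{2K}^+\ll\max_{\rho\leq4K}
 q^{2K^2+4K\rho+\rho/2+n(2-\rho^*/100)}\leq q^{2K^2+3n}.
\]
Here we used that $4K\rho+\rho/2$ is $o(n)$ for $\rho\leq\log n$, and is
$o(n\log n)$ for $\rho\leq4K$. Since $K^2/n\to\infty$, the second assertion
follows. The last one follows by taking $G$ complete.
\end{proof}

\subsection{The leading term}

Put $d_0=1402$, choose $L$ with $2(d_0+1)(1-2^{-d_0})^L<\eta/4$, and fix an
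$(M,d_0L+1)$-cube $G$ on $V$. Recall that $B=V\setminus T$. Let $D_T$ and $D'$
denote the $T\times T$ and $T\times B$ blocks of $D$. An admissible matrix $D$ is
\emph{extremal} if it vanishes on $B\times B$, the rows of $D'$ represent $M$,
and $\rho(D)=6$.

Suppose an admissible $D$ has the first two of these properties. By (T2) some
vertex is adjacent to all of $T$, so $D'$ has a zero column. Hence the all-ones
row is not in the row space of $D'$. Let $\mathcal K\subseteq\Fq^T$ be the left
kernel of $D'$. By $(\ast)$, the form $\widetilde D$ is the sum of four
hyperbolic planes, $D_T|_{\mathcal K}$ and a zero form. Thus
\begin{equation}\label{eq:six}
 \rho(D)=6+\rk(D_T|_{\mathcal K}).
\end{equation}

\begin{lemma}\label{lem:nonextremal}
For $\rho\leq1400$, the number of admissible matrices with $\rho(D)=\rho$ that
are not extremal is $\ll q^{n(\rho/2-\kappa-3\eta/4+o(1))}$.
\end{lemma}

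\begin{proof}
Let $D$ be admissible with $d=\rho+2\leq d_0$. Peel $(z_v)_{v\in V}$ to get
$C_1,\dots,C_L$ and a core $W$. Separately, peel $(z_j)_{j\in J}$ to get
$C'_1,\dots,C'_L$ and a core $W'$. Since $J$ is a clique, $W'$ is totally
isotropic. Hence so is
\[
 \Lambda=W'+\bigl(W\cap W^\perp\cap W'^{\perp}\bigr).
\]
Put $f_v=\langle z_v,\cdot\rangle|_\Lambda$. By Lemma~\ref{lem:witness},
$(f_t)_{t\in T}$ dominates $M$, and does so already on $W'$.

We first check that $D$ is extremal if the following three conditions all hold:
\begin{enumerate}[label=(\roman*)]
\item $\dim\Lambda=d/2$;
\item $f_v=0$ for every $v\in B$;
\item $(f_t)_{t\in T}$ represents $M$.
\end{enumerate}
By (i) we have $\Lambda=\Lambda^\perp$. So by (ii) all $z_v$ with $v\in B$ lie in
$\Lambda$, and $D$ vanishes on $B\times B$. The span of these vectors lies
between $W'$ and $\Lambda$, so the rows of $D'$ represent $M$. The space
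$\Lambda^*$ is spanned by $f_\infty$ and the $f_t$, so $d/2\leq4$. With
\eqref{eq:six} this gives $\rho=6$.

Now suppose $D$ is not extremal, so that one of (i)--(iii) fails. Let $C$ be the
union of $T$, all $C_l$, all $C'_l$, and a vertex violating (ii) if there is one.
Its size is bounded independently of $n$. By Lemma~\ref{lem:gap}, a uniformly
random subset $Y\subseteq C$ satisfies
\begin{equation}\label{eq:mean}
 \EE\bigl(\dim\Lambda-1-\rk_\Lambda(Y)\bigr)\leq\rho/2-\kappa-\eta.
\end{equation}
Indeed $\dim\Lambda-1\leq\rho/2$, with a saving of at least $1/2$ if (i) fails.

There are $\ll q^{O(1)}$ choices for the sets above and the vectors on
$C\cup\{\infty\}$, and these determine $\Lambda$. Call $j\notin C$ \emph{good} if
$\Nb(j)$ contains some $C_l$ and some $C'_{l'}$. For good $j$, the vector $z_j$
lies in $W$ and is orthogonal to $W$ and $W'$, so $z_j\in\Lambda$. It is also
orthogonal to the vectors on $\Nb(j)\cap C$, and it satisfies
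$\langle z_\infty,z_j\rangle=1$. So it has at most
\[
 q^{\dim\Lambda-1-\rk_\Lambda(\Nb(j)\cap C)}
\]
possible values. For the other $j\notin C$, the trivial bound $q^d$ exceeds this
by a factor of at most $q^{d_0+1}$. By (T2), there are at most
$(2(1-2^{-d_0})^L+o(1))n$ such vertices. Multiply over $j$, and use (T2),
\eqref{eq:mean} and the choice of $L$.
\end{proof}

\begin{lemma}\label{lem:extremal}
There are exactly $q^{2|T|-3}\pi(q)\rep_M(q)/|\GL_3(\Fq)|$ extremal matrices. The
transform $\widehat w$ takes the same value at all of them, and this value is a
nonzero rational function of $q$ of degree $6-3N$.
\end{lemma}

\begin{proof}
The set $T$ spans no edge, so admissibility puts no condition on $D_T$. Each
possible block $D'$ has rank $3$, so it factors as $(x_t\cdot y_j)$ in
$|\GL_3(\Fq)|$ ways, always with $x$ representing $M$. Conversely, by
Lemma~\ref{lem:witness}, each pair $(x,y)$ counted in \eqref{eq:pi} gives a block
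whose rows represent $M$. So there are $\pi(q)\rep_M(q)/|\GL_3(\Fq)|$ choices for
$D'$.

By \eqref{eq:six}, the block $D_T$ must vanish on $\mathcal K\times\mathcal K$.
Since $\mathcal K$ has codimension $3$, such symmetric matrices form a space of
dimension $3|T|-3$. The conditions that the diagonal vanish are independent.
Indeed, $t$ is not a loop, so some linear form $\ell$ kills $\mathcal K$ but not
$e_t$. The symmetric product of $\ell$ with the $t$-th coordinate has just one
nonzero diagonal entry, in position $t$. This leaves $q^{2|T|-3}$ choices.

By Witt cancellation, $S_D$ is a sum of three hyperbolic planes and a zero form.
Thus $\xi\cdot D=\sum_{a=1}^3\Delta_\xi(u_a,u'_a)$ for six independent vectors
$u_a,u'_a\in U$. Nondegeneracy is invariant under $\GL(U)$, so $\widehat w(D)$
does not depend on these vectors. Fix the $u_a$, with span $U_0$, and average over
all $(q^N-q^3)(q^N-q^4)(q^N-q^5)$ choices of the $u'_a$.

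Fix a nondegenerate form $\Delta$. Translating the $u'_a$ by elements of $U_0$
shows that the sum of $\psi(-\sum_a\Delta(u_a,u'_a))$ is zero unless $\Delta$
vanishes on $U_0\times U_0$. In that case it equals
\[
 q^9\sum_{v}\psi\Bigl(-\sum_a\ell_a(v_a)\Bigr),
\]
where $v$ ranges over independent triples in $U/U_0$ and the forms
$\ell_a=\Delta(u_a,\cdot)$ are independent. Apply M\"obius inversion over the
space of linear relations among the $v_a$. The sum over all triples satisfying a
given proper subspace of relations is zero. Only the zero triple survives, with
M\"obius value $-q^3$. Hence
\[
 \widehat w(D)=\frac{-q^{12}\,
 \Pr\bigl(\Delta\text{ is nondegenerate and vanishes on }U_0\times U_0\bigr)}
 {(q^N-q^3)(q^N-q^4)(q^N-q^5)}.
\]
A random symmetric $m\times m$ matrix is nonsingular with probability
$\prod_{i=1}^{\lceil m/2\rceil}(1-q^{1-2i})$ \cite{MacWilliams}. By $(\ast)$, the
probability in the numerator is therefore
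\[
 q^{-6}\prod_{i=0}^2\bigl(1-q^{i+3-N}\bigr)
 \prod_{i=1}^{\lceil(N-6)/2\rceil}\bigl(1-q^{1-2i}\bigr).\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Fix $M$. By Lemma~\ref{lem:cube}, for arbitrarily large $n$ the family contains
all corners of an $(M,d_0L+1)$-cube $G$. By \eqref{eq:matrix-tree},
Lemma~\ref{lem:truncation}, \eqref{eq:poisson} and \eqref{eq:alternating},
\[
 \sum_\cE(-1)^{|\cE|}q^{-|E(G_\cE)|}g_{G_\cE}(q)
 =\sum_{D\text{ admissible}}\widehat\phi(D)+O(q^{-K^2/2}).
\]
We divide the last sum into three parts.

By Lemmas~\ref{lem:crude} and~\ref{lem:truncation}, the matrices of a given rank
$\rho$ with $1400<\rho\leq2K+2$ contribute
\[
 \ll q^{n(2-\rho^*/100)+\rho/2+(2\rho+1)^2/2}
 \leq q^{n(3-\rho^*/200)}\leq q^{-4n}.
\]
Larger ranks contribute nothing. By Lemmas~\ref{lem:truncation}
and~\ref{lem:nonextremal}, the matrices with $\rho\leq1400$ that are not extremal
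contribute $\ll q^{-(\kappa+3\eta/4-o(1))n}$.

There are $\ll q^{O(n)}$ extremal matrices. By Lemma~\ref{lem:truncation}, we may
replace $\widehat\phi$ by $\widehat w$ on them at a cost $\ll q^{-4n}$. By
Lemma~\ref{lem:extremal}, they then contribute $\Omega(q)\rep_M(q)$, where
$\Omega$ is a nonzero rational function of degree
$\deg\pi-3N+O(1)=-(\kappa+o(1))n$. Since $\kappa\leq3$, we conclude that
\[
 \rep_M(q)=\frac1{\Omega(q)}\sum_\cE(-1)^{|\cE|}q^{-|E(G_\cE)|}g_{G_\cE}(q)
 +O(q^{-\eta n/2}).
\]
As $n$ can be arbitrarily large, Lemma~\ref{lem:staudt} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost-all}]
Suppose the exceptional graphs, or the exceptional posets, have positive density.
Apply Theorem~\ref{thm:graphs} or Theorem~\ref{thm:jordan} to the projective
curve $X$ with affine equation $y^2=x^3-x$, and put $a_q=q+1-|X(\Fq)|$. We obtain
finitely many rational functions such that, for large $q\in\mathcal Q$, the
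number $a_q$ is within $O(q^{-1})$ of the value of one of them. By Hasse's bound
$|a_q|\leq2\sqrt q$, any of these functions that is used infinitely often is
bounded at infinity. So $a_q$ is bounded on $\mathcal Q$.

For the powers of an odd prime, this contradicts the identity
$a_{q^2}=a_q^2-2q$. For the odd primes, it contradicts Hecke's equidistribution
theorem \cite{Hecke}, by which the numbers $a_p/\sqrt p$ are dense in $[-2,2]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMY} N.~Alon, S.~Moran and A.~Yehudayoff, \emph{Sign rank versus
Vapnik--Chervonenkis dimension}, Sb. Math. 208 (2017), 1724--1757.

\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture
of Kontsevich}, Duke Math. J. 116 (2003), 147--188.

\bibitem{BS} F.~Brown and O.~Schnetz, \emph{A K3 in $\phi^4$}, Duke Math. J. 161
(2012), 1817--1862.

\bibitem{CS} J.~Chen and J.~Selover, \emph{Positivity properties of $q$-hit
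numbers in the finite general linear group}, preprint.

\bibitem{Delsarte} P.~Delsarte, \emph{Bilinear forms over a finite field, with
applications to coding theory}, J. Combin. Theory Ser. A 25 (1978), 226--241.

\bibitem{Doryn} D.~Doryn, \emph{On one example and one counterexample in counting
rational points on graph hypersurfaces}, arXiv:1006.3533.

\bibitem{Glynn} D.~G.~Glynn, \emph{Rings of geometries II}, J. Combin. Theory
Ser. A 49 (1988), 26--66.

\bibitem{Grunbaum} B.~Gr\"unbaum, \emph{Configurations of Points and Lines},
American Mathematical Society, 2009.

\bibitem{GRS} D.~S.~Gunderson, V.~R\"odl and A.~Sidorenko, \emph{Extremal problems
for sets forming Boolean algebras and complete partite hypergraphs}, J. Combin.
Theory Ser. A 88 (1999), 342--367.

\bibitem{Haglund} J.~Haglund, \emph{$q$-Rook polynomials and matrices over finite
fields}, Adv. in Appl. Math. 20 (1998), 450--487.

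\bibitem{Haussler} D.~Haussler, \emph{Sphere packing numbers for subsets of the
Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory
Ser. A 69 (1995), 217--232.

\bibitem{Hecke} E.~Hecke, \emph{Eine neue Art von Zetafunktionen und ihre
Beziehungen zur Verteilung der Primzahlen II}, Math. Z. 6 (1920), 11--51.

\bibitem{KLM} A.~J.~Klein, J.~B.~Lewis and A.~H.~Morales, \emph{Counting matrices
over finite fields with support on skew Young diagrams and complements of Rothe
diagrams}, J. Algebraic Combin. 39 (2014), 429--456.

\bibitem{KR} D.~J.~Kleitman and B.~L.~Rothschild, \emph{Asymptotic enumeration of
partial orders on a finite set}, Trans. Amer. Math. Soc. 205 (1975), 205--220.

\bibitem{LLMPSZ} J.~B.~Lewis, R.~I.~Liu, A.~H.~Morales, G.~Panova, S.~V~Sam and
Y.~X~Zhang, \emph{Matrices with restricted entries and $q$-analogues of
permutations}, J. Comb. 2 (2011), 355--395.

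\bibitem{LM} J.~B.~Lewis and A.~H.~Morales, \emph{Rook theory of the finite
general linear group}, arXiv:1707.08192.

\bibitem{MacWilliams} J.~MacWilliams, \emph{Orthogonal matrices over finite
fields}, Amer. Math. Monthly 76 (1969), 152--164.

\bibitem{MRS} K.~Mallahi-Karai, S.~Ram and H.~Salmasian, \emph{Counting matrices
of prescribed Jordan type in incidence algebras}, arXiv:2611.21451.

\bibitem{Ram} S.~Ram, \emph{Enumerating matrices with prescribed entries in an
adjoint orbit}, arXiv:2606.27497.

\bibitem{Schnetz} O.~Schnetz, \emph{Quantum field theory over $\mathbb F_q$},
Electron. J. Combin. 18 (2011), P102.

\bibitem{Stanley} R.~P.~Stanley, \emph{Spanning trees and a conjecture of
Kontsevich}, Ann. Comb. 2 (1998), 351--363.

\bibitem{Stembridge} J.~R.~Stembridge, \emph{Counting points on varieties over
finite fields related to a conjecture of Kontsevich}, Ann. Comb. 2 (1998),
365--385.

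\end{thebibliography}

\section*{AI disclosure}

This paper, including its proofs, was written by an AI model. No step relies on
a computer calculation.

\end{document}
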